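# Bootstrapping Max Statistics in High Dimensions: Exponentially Small Coverage Error via Partial Symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bootstrap approximations to the maximum of a high-dimensional sample mean are used to build simultaneous confidence intervals. A long line of work has reduced the coverage error of these intervals to order $n^{-1/2}$, up to logarithms. For the usual methods, this order cannot be improved without further assumptions, even in one dimension.

We show that a small modification of the Rademacher multiplier bootstrap is accurate to *every* order. Each observation is first multiplied by a random weight that has an explicit distribution and a small variance, and a vanishing amount of noise is added. For bounded data, the coverage error is then $O(\exp(-n^{c}))$, and the bound involves neither the dimension, nor the covariance matrix, nor any smoothness of the distribution. Under $q$ moments, the error is $n^{1-q/2}$ up to an arbitrarily slowly growing factor, which we show is optimal for one-sided limits. When the covariance matrix is nondegenerate, exponential accuracy changes the power function by nearly as little as $n^{-1/2}$. We give applications to functional, matrix-valued and multinomial data.

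## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$ with mean $\mu$, and consider the max statistic
$$T=\max_{1\le j\le p}\sqrt n\,(\bar X_j-\mu_j).$$
An estimated quantile of $T$ yields simultaneous confidence intervals for $\mu_1,\dots,\mu_p$. The principal use of a bootstrap approximation theorem is to bound their *coverage error*, the difference between the actual and nominal coverage probabilities.

Chernozhukov, Chetverikov and Kato (2013, 2017) obtained the rates $n^{-1/8}$ and $n^{-1/6}$, up to powers of $\log p$. Lopes, Lin and Müller (2020) showed that a dimension-free rate close to $n^{-1/2}$ holds when the coordinate variances decay. Rates close to $n^{-1/2}$ were later obtained for nondegenerate covariance matrices (Lopes, 2022; Chernozhukov, Chetverikov and Koike, 2023; Aronow and Lopatto, 2026). For unrestricted covariance matrices, the rate of Gaussian approximation improved to $n^{-1/4}$ (Chernozhukov et al., 2022), then to $n^{-1/3}$ (Gao and Zhang, 2026), and recently to $n^{-1/2}$ (Lopes and Masini, 2026; Chernozhukov et al., 2026).

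There are two classical obstacles to going further: skewness, and lattice structure (Singh, 1981). In fixed dimension, the iterated bootstrap gains accuracy with each nested layer of resampling, provided that Cramér's condition holds (Hall and Martin, 1988). In high dimensions, Koike (2024) reached errors close to $n^{-1}$ for data having a Stein kernel and a nondegenerate covariance matrix. This leaves open how small the coverage error can be made, and which features of the model determine it.

The purpose of this paper is to show that *only the tails matter*. We construct simultaneous intervals $\hat{\mathcal C}$ from a single layer of resampling. They agree to first order with the ordinary bootstrap intervals, and for bounded data they satisfy
$$\big|\mathbb P(\mu\in\hat{\mathcal C})-\text{nominal level}\big|\ \lesssim\ \exp(-n^{c}). \tag{1.1}$$
The bound is non-asymptotic and does not depend on $p$. It allows singular covariance matrices, vanishing variances and discrete data. If only $q>2$ moments exist, the error is essentially $n^{1-q/2}$, and we prove a matching lower bound.

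The construction rests on a device that we call *partial symmetrization*. When $X_i-\mu$ is symmetric, random sign changes give exact inference (Hartigan, 1969; Arlot, Blanchard and Roquain, 2010). Any data can be made symmetric by multiplying them by random signs, but this destroys the information about $\mu$. We instead use a weight $Z$ whose mean is close to one, whose variance is a small number of order $\eta$, and which satisfies
$$\mathbb E\sin(tZ)=t\,\mathbb EZ\qquad\text{for all }|t|\le\eta. \tag{1.2}$$
If $U$ is bounded and centered, then (1.2) makes the characteristic function of $ZU$ real near the origin. Thus $ZU$ is exactly symmetric at low frequencies. The high frequencies can be removed by a small amount of noise.

Several ingredients have precedents. Random weights were used to accelerate normal approximation in one dimension by Csörgő and Nasari (2015), and the role of multiplier moments in high dimensions was brought out by Deng and Zhang (2020). Smoothing the bootstrap for lattice data was studied by Lahiri (1993). Property (1.2) is an odd counterpart of the flat-top property of infinite-order kernels (Politis and Romano, 1999), and its proof resembles classical interpolation formulas for entire functions (Boas, 1954). Romano and Wolf (2000) constructed efficient *conservative* intervals for a bounded scalar mean, whereas (1.1) controls the coverage from both sides.

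**Outline.** Section 2 gives the assumptions, the weights and the procedure. Section 3 contains the main results: a general coverage bound (Theorem 3.1), a joint bound on coverage and power (Theorem 3.2), and a lower bound (Theorem 3.3). Sections 4 and 5 discuss examples, and Section 6 concludes. All proofs are in the appendices.

**Notation.** The standard basis of $\mathbb R^p$ is $e_1,\dots,e_p$. We write $a\lesssim b$ if $a\le cb$, where $c$ depends only on quantities declared to be fixed. In the appendices, such constants are absolute. The standard normal distribution function and density are $\Phi$ and $\phi$. A standard Gumbel variable has distribution function $\exp(-e^{-t})$. Total variation distance is the largest difference between the probabilities of a Borel set.

## 2. Setting and preliminaries

**Assumption 2.1** (Data-generating model). The vectors $X_1,\dots,X_n\in\mathbb R^p$ are i.i.d. and have a finite mean $\mu$.

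**Assumption 2.2** (Structural assumptions). There are numbers $K,\lambda>0$ such that $\|X_1-\mu\|_\infty\le K$ almost surely, and the smallest eigenvalue of $\Sigma=\operatorname{cov}(X_1)$ is at least $\lambda$.

**Remarks.** Assumption 2.2 is used only in Theorem 3.2. Neither assumption restricts $p$ or excludes discrete data.

### 2.1. The weights

Fix $\eta\in(0,1/10]$. Define a positive measure $\nu$ on $\mathbb R$ with an atom at $1$ and atoms at the points $z_j=(4j-1)\pi/(2\eta)$, $j\in\mathbb Z$, by
$$\nu\{1\}=\sec\eta,\qquad \nu\{z_j\}=\frac{2}{\eta\,z_j^2(z_j^2-1)}. \tag{2.1}$$
Lemma E.1 shows that its total mass is $\omega=\sec\eta+\tan\eta-\eta\in[1,1.01]$, and that
$$\int z\,d\nu=1,\qquad \int z^2d\nu=\sec\eta+\tan\eta,\qquad \int\sin(tz)\,d\nu=t\quad(|t|\le\eta). \tag{2.2}$$
The weights $Z_1,Z_2,\dots$ are i.i.d. with law $\nu/\omega$. A weight equals $1$ except with probability about $\eta^3/3$, and $\mathbb E(Z_1-1)^2\lesssim\eta$.

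Throughout, $B\ge1$ is the number of bootstrap samples. The variables $\epsilon_{ib}$ with $1\le b\le B$ are independent uniform signs, and $\epsilon_{i0}=1$. All auxiliary random variables are independent of each other and of the data.

### 2.2. An exact example

The effect of the weights is easiest to see in one dimension. Let $\zeta_0,\dots,\zeta_B$ be i.i.d. with density $\frac{3}{8\pi}\big(\frac{\sin(x/4)}{x/4}\big)^4$, whose characteristic function vanishes outside $[-1,1]$.

**Proposition 2.1.** *Let $X_1,\dots,X_n$ be independent real random variables with common mean $\mu$ and $|X_i-\mu|\le K$. If $\delta\ge K(B+1)/(\eta\sqrt n)$, then the variables*
$$T_b=\frac1{\sqrt n}\sum_{i=1}^n\epsilon_{ib}Z_i(X_i-\mu)+\delta\zeta_b,\qquad b=0,\dots,B,$$
*are exchangeable.*

Hence, ranking $T_0$ among $T_0,\dots,T_B$ gives an exact test for the mean, with no symmetry assumption. Both $\eta$ and $\delta$ may tend to zero.

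### 2.3. The procedure

Two changes are needed to obtain intervals in high dimensions. We use Gumbel noise, which smooths a maximum at no cost in $p$. We also use a pilot sample and a Poisson sample size, which free the bootstrap statistics from the unknown $\mu$.

Choose $\eta\in[n^{-1/2},1/10]$, $\delta>0$ and $k\in\{1,\dots,B\}$. The nominal coverage is $k/(B+1)$. Put $n_0=\lceil\eta n\rceil$ and $m=(1-3\eta)n/\omega$, so that $n/2\le m\le n$.

1. *Pilot.* Let $\tilde\mu$ be the average of the last $n_0$ observations. Choose a finite nonempty set $\mathcal V\subset\mathbb R^p$, which may depend on these observations.

2. *Weighted estimate.* Draw $N\sim\text{Poisson}(m\omega)$, let $N'=\min(N,n-n_0)$, and put
$$\hat\mu=\tilde\mu+\frac1m\sum_{i=1}^{N'}Z_i(X_i-\tilde\mu).$$

3. *Bootstrap.* Draw independent standard Gumbel variables $\gamma_{bv}$ for $0\le b\le B$ and $v\in\mathcal V$. For $b=1,\dots,B$, compute
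$$S_b=\frac{\sqrt n}{m}\sum_{i=1}^{N'}\epsilon_{ib}Z_i(X_i-\tilde\mu),\qquad T_b=\max_{v\in\mathcal V}\big\{\langle v,S_b\rangle+\delta\gamma_{bv}\big\}.$$
Let $\hat c$ be the $k$th smallest of $T_1,\dots,T_B$.

4. *Confidence region.* Report
$$\hat{\mathcal C}=\big\{\theta\in\mathbb R^p:\ \sqrt n\,\langle v,\hat\mu-\theta\rangle+\delta\gamma_{0v}\le\hat c\ \text{ for all }v\in\mathcal V\big\}.$$

The two *coordinate choices* $\mathcal V=\{e_1,\dots,e_p\}$ and $\mathcal V=\{\pm e_1,\dots,\pm e_p\}$ give one-sided and two-sided simultaneous intervals. If $T_0$ is defined as in step 3 from $S_0=\sqrt n(\hat\mu-\mu)$, then $\mu\in\hat{\mathcal C}$ exactly when $T_0\le\hat c$.

## 3. Main results

### 3.1. Coverage without structural assumptions

**Theorem 3.1** (Coverage). *Suppose Assumption 2.1 holds, and put*
$$A=\frac{\eta\,\delta\sqrt n}{2\sqrt{B+1}},\qquad R=\max_{v\in\mathcal V}|\langle v,X_1-\tilde\mu\rangle|.$$
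*Then the law of $(T_0,\dots,T_B)$ is within total variation distance*
$$\varepsilon_n=e^{-\eta^2n/2}+6n\,\mathbb E\Big[\Big(1+\frac RA\Big)e^{-A/R}\Big] \tag{3.1}$$
*of an exchangeable law with a density. In particular,*
$$\Big|\mathbb P(\mu\in\hat{\mathcal C})-\frac{k}{B+1}\Big|\le\varepsilon_n.$$

**Remarks.** Consider a coordinate choice of $\mathcal V$. If $\|X_1-\mu\|_\infty\le K$ and $A\ge2K$, then
$$\varepsilon_n\le e^{-\eta^2n/2}+12n\,e^{-A/(2K)}. \tag{3.2}$$
For any $q>2$, the inequality $(1+y)e^{-1/y}\le c_qy^q$ gives, with another constant $c_q$,
$$\varepsilon_n\le e^{-\eta^2n/2}+c_q\Big(\frac{\sqrt B}{\eta\delta}\Big)^q\,\mathbb E\|X_1-\mu\|_\infty^q\ \, n^{1-q/2}. \tag{3.3}$$

Accurate coverage is of interest only if the intervals remain informative. To address this, let $\hat{\mathcal C}^\circ$ be the ordinary bootstrap region. It is centered at $\bar X$, uses no noise, and is calibrated with $S_b^\circ=n^{-1/2}\sum_{i=1}^n\epsilon_{ib}(X_i-\bar X)$.

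**Proposition 3.1.** *Suppose Assumption 2.1 holds with $M^2=\mathbb E\|X_1-\mu\|_\infty^2<\infty$, and let $\mathcal V$ be a coordinate choice. If $d$ is the largest distance between corresponding endpoints of $\hat{\mathcal C}$ and $\hat{\mathcal C}^\circ$, then*
$$\sqrt n\,\mathbb E\,d\ \lesssim\ M\sqrt{B\eta\log(2p)}+\delta\log(2pB).$$

**Remarks.** Suppose $K$ and $B$ are fixed, and let $\kappa\in(0,1/6)$. The choice $\eta=n^{-1/3+2\kappa}$ and $\delta=n^{-1/6+\kappa}$ gives coverage error $O(\exp(-cn^{3\kappa}))$, while $\sqrt n\,\mathbb E d\lesssim n^{-1/6+\kappa}\log(2p)$.

The dimension may also be much larger. If $\log p=o(n/\log^2n)$, let $\eta$ and $\delta\sqrt{\log(2p)}$ tend to zero slowly. The coverage error is then smaller than every power of $n$, and the endpoints move by $o_{\mathbb P}(\sqrt{\log(2p)/n})$.

### 3.2. Exponential accuracy at a near-parametric cost

When $\Sigma$ is nondegenerate, the data supply most of the smoothing, and both $\eta$ and $\delta$ can be close to $n^{-1/2}$. We measure the cost by comparing the full power function with that of an oracle. For $a\in\mathbb R^p$, let
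$$\pi(a)=\mathbb P\big(\mu-a/\sqrt n\in\hat{\mathcal C}\big).$$
The oracle knows $\Sigma$ and observes Gaussian data. That is, let $G_0,\dots,G_B$ be i.i.d. $N(0,\Sigma)$, let $c^*$ be the $k$th smallest of the values $\max_{v\in\mathcal V}\langle v,G_b\rangle$ with $b\ge1$, and put $\pi^*(a)=\mathbb P(\max_{v\in\mathcal V}\langle v,G_0+a\rangle\le c^*)$.

**Theorem 3.2** (Coverage and power). *There is an absolute constant $c$ with the following property. Suppose Assumptions 2.1 and 2.2 hold, let $\mathcal V$ be a coordinate choice, and put $\Lambda=K(B+1)\log^{3/2}(2p)/\sqrt\lambda$. Let $J\ge\log n$ be an integer such that*
$$\eta\sqrt n\ge c\Lambda J\qquad\text{and}\qquad \min\Big\{\frac{\delta}{K\sqrt{B+1}},\frac1\Lambda\Big\}\sqrt n\ge c(\Lambda J\log n)^2. \tag{3.4}$$
*Then*
$$\Big|\mathbb P(\mu\in\hat{\mathcal C})-\frac k{B+1}\Big|\le c\,n^2e^{-J} \tag{3.5}$$
*and*
$$\sup_{a\in\mathbb R^p}|\pi(a)-\pi^*(a)|\le c\Big(\Lambda^2\eta+\frac{\Lambda\delta}{K}\Big). \tag{3.6}$$

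**Remarks.** Fix $K$, $\lambda$, $B$ and $\kappa\in(0,1/2)$, and suppose $\log p=n^{o(1)}$. Take $\eta=\delta=n^{-1/2+\kappa}$, which requires no knowledge of $K$ or $\lambda$. The coverage error is then $O(\exp(-n^{\kappa/3}/2))$, and the power function is within $n^{-1/2+\kappa+o(1)}$ of the oracle's. Alternatively, if $J$ is a large multiple of $\log n$, any polynomial rate of coverage is obtained at a cost of $n^{-1/2}$ times a power of $\log(pn)$.

The proof iterates a form of the implicit smoothing idea of Lopes (2022), with an exponentially small remainder at each stage.

### 3.3. A lower bound

Let $p=1$ and $q>2$. Let $\mathcal P_q$ be the set of laws satisfying $\mathbb E|X-\mu|^q\le1+\mathbb E(1+|G|)^q$, where $G\sim N(0,1)$.

**Theorem 3.3** (Lower bound). *Let $\hat{\mathcal C}_n$ be any sequence of possibly randomized confidence sets. Let $\pi_n(a)$ be the probability that $0\in\hat{\mathcal C}_n$ when the data are $N(a/\sqrt n,1)$. Suppose that $\pi_n$ converges pointwise to a function with a nonzero derivative at $0$. Then, for any nominal level $\varrho$,*
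$$\liminf_{n\to\infty}\ n^{q/2-1}\sup_{P\in\mathcal P_q}\big|\mathbb P_P(\mu\in\hat{\mathcal C}_n)-\varrho\big|>0.$$

**Remarks.** The hypothesis holds for any one-sided limit that agrees to first order with the normal-theory limit. By Proposition 3.1, it also holds for our one-sided procedure when $B$ is fixed and $\eta,\delta\to0$. Since this convergence may be arbitrarily slow, (3.3) is optimal up to an arbitrarily slowly growing factor. For example, the single choice $\eta=\delta=1/\log n$ is optimal up to logarithms for every $q$. The proof is a quantitative form of the contamination argument of Bahadur and Savage (1956).

## 4. Illustration with functional data

### 4.1. Fourier coefficients of the mean function

Let $X_i$ consist of the first $p$ coefficients of a random function in a fixed orthonormal basis. Lopes, Lin and Müller (2020) consider such vectors when the standardized coordinates are uniformly sub-exponential and the sorted standard deviations decay. Suppose that the $j$th largest is at most $cj^{-\alpha}$ for some $\alpha>0$.

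A union bound shows that $\|X_1-\mu\|_\infty$ is then sub-exponential, uniformly in $p$. Splitting the expectation in (3.1) at $R=\sqrt A$ gives, for $A\ge1$,
$$\varepsilon_n\lesssim e^{-\eta^2n/2}+n\,e^{-c'\sqrt A}.$$
The constants do not depend on $p$. No lower bound on the variances and no condition on the correlations is needed.

### 4.2. Matrix-valued data

The same method applies to the largest eigenvalue, for instance when estimating the second moment matrix of the coefficients. Let $X_i$ be Hermitian $p\times p$ matrices, and let $F(x)=\delta\log\operatorname{tr}e^{x/\delta}$, so that $\lambda_{\max}(x)\le F(x)\le\lambda_{\max}(x)+\delta\log p$. With independent standard Gumbel variables $\gamma_b$, replace the definitions in steps 3 and 4 by
$$T_b=F(S_b)+\delta\gamma_b,\qquad \hat{\mathcal C}=\big\{\theta:\ F(\sqrt n(\hat\mu-\theta))+\delta\gamma_0\le\hat c\big\}.$$

**Theorem 4.1.** *With these definitions, Theorem 3.1 holds with $R=\|X_1-\tilde\mu\|_{\mathrm{op}}$.*

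The region is convex, and it lies between two level sets of $\lambda_{\max}(\sqrt n(\hat\mu-\theta))$ whose levels differ by $\delta\log p$. The proof uses a theorem of Stahl (2013), which Tropp (2026) has applied to the comparison of random matrices.

## 5. Examples with multinomial data

Suppose $\mathbb P(X_1=e_j)=\mu_j$ for $j=1,\dots,p$. These data are lattice-valued, their covariance matrix is singular, and many cells may be empty. The near-parametric result of Lopes, Lin and Müller (2020) treats the cells with empirical proportion at least $\sqrt{\log(n)/n}$, under lower bounds on the leading variances.

By contrast, (3.2) applies with $K=1$ to all cells at once, uniformly over $p$ and over all probability vectors. Their partial standardization can also be incorporated. Let $\tilde\sigma_j$ be the pilot standard deviation of cell $j$, fix $\tau\in[0,1]$, and take
$$\mathcal V=\big\{\pm e_j/\max(\tilde\sigma_j,n^{-1/4})^\tau:\ 1\le j\le p\big\}.$$
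Then $R\le n^{\tau/4}$. Whenever $A\ge n^{\tau/4}$, Theorem 3.1 gives
$$\varepsilon_n\le e^{-\eta^2n/2}+12n\exp(-An^{-\tau/4}).$$

## 6. Conclusions

Once a vanishing amount of randomization is allowed, the coverage error of bootstrap intervals is governed by the tails of the data. Skewness, lattice structure and degeneracy do not limit it, and dimension enters only through the tails of the norm.

The results have limitations. They concern a modified procedure, and do not improve the rates of the ordinary bootstrap. The near-parametric cost in (3.6) requires nondegeneracy, and we do not know whether it can be achieved for every covariance matrix. We have also not studied numerical performance, and the bounds become small only for large $n$.

---

# Supplementary Material

**Organization of appendices.** Appendix A proves the two propositions. Appendix B proves Theorems 3.1 and 4.1, and Appendices C and D prove Theorems 3.2 and 3.3. The technical lemmas are in Appendix E, and known results are stated in Appendix F.

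## Appendix A. Proofs of Propositions 2.1 and 3.1

**Proof of Proposition 2.1.** The characteristic function of $(T_0,\dots,T_B)$ at $\theta\in\mathbb R^{B+1}$ is
$$\prod_{b=0}^B\mathbb Ee^{\mathrm i\delta\theta_b\zeta_b}\ \prod_{i=1}^n\mathbb Ee^{\mathrm iZ_iU_i},\qquad U_i=\frac{X_i-\mu}{\sqrt n}\sum_{b=0}^B\theta_b\epsilon_{ib}.$$
It vanishes unless $\|\theta\|_\infty\le1/\delta$. In that case $|U_i|\le\eta$, and (2.2) gives $\mathbb E\sin(Z_iU_i)=\mathbb EU_i/\omega=0$.

The $i$th factor therefore equals $\mathbb E\cos(Z_iU_i)$. This is unchanged if $(\epsilon_{i0},\dots,\epsilon_{iB})$ is multiplied by an independent uniform sign, which makes that vector uniform on $\{\pm1\}^{B+1}$. Hence the characteristic function is invariant under permutations of $\theta$. ∎

**Proof of Proposition 3.1.** Put $S_0^\circ=\sqrt n(\bar X-\mu)$. For $0\le b\le B$, we can write
$$S_b=n^{-1/2}\sum_{i=1}^n w_{ib}(X_i-\mu),\qquad S_b^\circ=n^{-1/2}\sum_{i=1}^n w^\circ_{ib}(X_i-\mu),$$
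with coefficients that are independent of the data. Here $w^\circ_{i0}=1$ and $w_{ib}^\circ=\epsilon_{ib}-\bar\epsilon_b$ for $b\ge1$. Also, $w_{ib}=(n/m)\epsilon_{ib}Z_i$ for $i\le N'$, the pilot observations have
$$w_{ib}=\frac n{n_0}\Big(1\{b=0\}-\frac1m\sum_{l\le N'}\epsilon_{lb}Z_l\Big),$$
and the remaining coefficients vanish.

Since $m\omega\le n-n_0$, we have $|N'-m\omega|\le|N-m\omega|$. Consequently $\mathbb E(n-N')\lesssim\eta n$, and the expression in parentheses has second moment $O(1/n)$. By (2.2), $\mathbb E(nZ_1/m-1)^2\lesssim\eta$. Comparing both sets of coefficients with $\epsilon_{ib}$ gives
$$\frac1n\,\mathbb E\sum_{i=1}^n(w_{ib}-w_{ib}^\circ)^2\lesssim\eta+\frac1{n_0}\lesssim\eta.$$
Lemma F.2, applied conditionally on the coefficients, yields $\mathbb E\|S_b-S_b^\circ\|_\infty^2\lesssim M^2\eta\log(2p)$.

Maxima and order statistics are 1-Lipschitz in the maximum norm, so
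$$\sqrt n\,d\le2\max_b\|S_b-S_b^\circ\|_\infty+2\delta\max_{b,v}|\gamma_{bv}|.$$
Taking expectations completes the proof. ∎

## Appendix B. Proofs of Theorems 3.1 and 4.1

**Proof of Theorem 3.1.** We condition on the pilot sample and average over it at the end.

*Step 1: a compound Poisson representation.* We have $n_0\le2\eta n$ and $\mathbb EN=(1-3\eta)n$. Bernstein's inequality for Poisson variables gives $\mathbb P(N\ne N')\le e^{-\eta^2n/2}$. At this cost, we may extend the non-pilot observations to an infinite i.i.d. sequence and replace $N'$ by $N$.

Put $Y_i=X_i-\tilde\mu$ and
$$\xi_i=\frac{\sqrt n}{m}\,(Y_i,\epsilon_{i1}Y_i,\dots,\epsilon_{iB}Y_i)\in(\mathbb R^p)^{B+1},$$
and let $\xi$ be an independent copy of $\xi_1$. Since $m\mathbb E\xi=(\sqrt n(\mu-\tilde\mu),0,\dots,0)$,
$$(S_0,\dots,S_B)=\sum_{i=1}^NZ_i\xi_i-m\,\mathbb E\xi.$$

*Step 2: interpolation.* For $u\in[0,1]$, let $\chi_i$ be independent signs with $\mathbb P(\chi_i=-1)=u/2$, and set
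$$V_u=\sum_{i=1}^N\chi_iZ_i\xi_i-(1-u)\,m\,\mathbb E\xi.$$
Then $V_0=(S_0,\dots,S_B)$. The $B+1$ blocks of $V_1$ are exchangeable, because $\chi_i(1,\epsilon_{i1},\dots,\epsilon_{iB})$ is uniform on $\{\pm1\}^{B+1}$ when $u=1$.

Fix a Borel set $E\subset\mathbb R^{B+1}$, and for $x=(x_0,\dots,x_B)$ define
$$\Psi(x)=\mathbb P\Big(\big(\max_{v\in\mathcal V}\{\langle v,x_b\rangle+\delta\gamma_{bv}\}\big)_{b=0}^B\in E\Big). \tag{B.1}$$
It suffices to bound $|\mathbb E\Psi(V_0)-\mathbb E\Psi(V_1)|$ uniformly in $E$. By Lemma E.2, $\Psi$ has a bounded gradient. Lemma F.1 therefore gives
$$\frac{d}{du}\mathbb E\Psi(V_u)=-m\,\mathbb E\Big[\int g\,d\nu-g'(0)\Big],\qquad g(z)=\frac{\Psi(V_u+z\xi)-\Psi(V_u-z\xi)}2. \tag{B.2}$$
The integral comes from the change of intensity, and $g'(0)=\langle\nabla\Psi(V_u),\xi\rangle$ comes from the drift.

*Step 3: quadrature.* Let $R=\max_v|\langle v,Y\rangle|$, where $Y$ is the observation appearing in $\xi$. If $R=0$, then $g=0$. Otherwise, Lemma E.2 and the inequality $\sqrt n/m\le2/\sqrt n$ show that $g$ is odd, holomorphic and bounded by $2$ in the strip
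$$|\operatorname{Im}z|<\frac{\delta\sqrt n}{2R\sqrt{B+1}}=\frac A{\eta R}.$$
By (E.2),
$$\Big|\int g\,d\nu-g'(0)\Big|\le6\Big(1+\frac RA\Big)e^{-A/R}.$$
Integrating (B.2) over $u$ proves (3.1).

The comparison law is exchangeable and has a density. Under it, the rank of $T_0$ is uniform, so the event $\{T_0\le\hat c\}$ has probability $k/(B+1)$. ∎

**Proof of Theorem 4.1.** Now $\exp\{-(F(x_b)+\delta\gamma_b)/\delta\}$ is exponential with rate $W(x_b)=\operatorname{tr}e^{x_b/\delta}$. Hence formula (E.3) holds with this choice of $W$.

For Hermitian $x$ and $y$, Lemma F.4 shows that $z\mapsto W(x+zy)$ is the Laplace transform of a positive measure on $[-\|y\|_{\mathrm{op}}/\delta,\|y\|_{\mathrm{op}}/\delta]$. Thus
$$|\arg W(x+zy)|\le|\operatorname{Im}z|\,\|y\|_{\mathrm{op}}/\delta$$
whenever the right side is less than $\pi/2$. The proof of Lemma E.2 then bounds $\Psi$ along complex lines with Hermitian base point and direction. This is all that was used in Steps 2 and 3. ∎

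## Appendix C. Proof of Theorem 3.2

We keep the notation and conditioning of Appendix B. Let $|\cdot|$ be the maximum norm on $(\mathbb C^p)^{B+1}$. With $h=4K/\sqrt n$ and $\Delta=\mu-\tilde\mu$, we have $|\xi|\le h$ and
$$\mathbb E\xi\xi^\top=\frac n{m^2}\,\mathbf I_{B+1}\otimes(\Sigma+\Delta\Delta^\top)\succeq\frac\lambda n\,\mathbf I. \tag{C.1}$$
For a holomorphic function $f$, write $\|f\|_\rho=\sup\{|f(x)|:|\operatorname{Im}x|<\rho h\}$.

Let $\mathsf P_t$ and $\mathsf G_t$ be the convolution semigroups with generators
$$f\mapsto\mathbb E[f(\cdot+\xi)-f-\partial_\xi f]\qquad\text{and}\qquad f\mapsto\tfrac12\mathbb E\,\partial_\xi^2f.$$
The first adds a centered compound Poisson vector with $t$ expected jumps, and the second adds its Gaussian counterpart. Both are contractions for every $\|\cdot\|_\rho$. Let $\mathsf D$ be the first generator minus the second, and put $\mathsf E_t=\sum_{j<J}(t\mathsf D)^j/j!$. All of these operators commute.

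By (C.1), $\mathsf G_t$ contains an independent $N(0,(t\lambda/n)\mathbf I)$ component. Lemma E.3 thus provides a number $\Lambda_1\ge1$, equal to an absolute multiple of $\Lambda$, such that
$$\|\mathsf G_t\Psi\|_{2\sqrt t/\Lambda_1}\le2\qquad\text{for all }t>0. \tag{C.2}$$

### C.1. Smoothing by the data

**Proposition C.1.** *Under (3.4), there are a time $\bar t\in[m/4,m/2]$ and a function $\Psi_*$ such that, with $\rho_*=\sqrt m/(2\Lambda_1)$,*
$$\|\Psi_*\|_{\rho_*}\le4,\qquad \|\mathsf P_{\bar t}\Psi-\Psi_*\|_1\le8e^{-J}\log n,\qquad \|\Psi_*-\mathsf G_{\bar t}\Psi\|_{\rho_*}\lesssim\frac{\Lambda^3}{\sqrt n}.$$

*Proof.* Put $\tau=(500\Lambda_1^3J^2\log^2n)^2$. By (3.4), $m/4\ge2\tau$. We can therefore choose an integer $1\le r\le2\log n$ such that the times $t_l=2^{l-r}m/4$, $0\le l\le r$, satisfy $t_0\in[\tau,2\tau)$.

Let $\rho_l=\sqrt{t_l}/\Lambda_1$ and $\bar t_l=t_1+\dots+t_l\le2t_l$. Then
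$$\frac{44\,t_l(rJ)^2}{\rho_l^3}=\frac{44\Lambda_1^3(rJ)^2}{\sqrt{t_l}}\le\frac{176}{500}<\frac1e. \tag{C.3}$$
Define $\Psi_0=\Psi$ and
$$\Psi_l=\mathsf E_{t_l}\mathsf G_{t_l}\Psi_{l-1}=\mathsf E_{t_1}\cdots\mathsf E_{t_l}\,\mathsf G_{\bar t_l}\Psi.$$

Condition (3.4) ensures that $\rho_0h\le\delta/\sqrt{B+1}$, so $\|\Psi_0\|_{\rho_0}\le2$ by Lemma E.2. For $l\ge1$, the operator $\mathsf E_{t_1}\cdots\mathsf E_{t_l}$ is a polynomial in $\mathsf D$ of degree at most $rJ$. Its constant term is one, and its $j$th coefficient lies in $[0,\bar t_l^{\,j}/j!]$. Hence (C.2) and (E.4) give
$$\|\Psi_l-\mathsf G_{\bar t_l}\Psi\|_{\rho_l}\le2\sum_{j=1}^{rJ}\Big(\frac{44\,t_lj^2}{\rho_l^3}\Big)^j.$$
By (C.3), the right side is at most $2\sum_{j\ge1}e^{-j}\le2$, so $\|\Psi_l\|_{\rho_l}\le4$. It is also at most
$$\frac{88\,t_l}{\rho_l^3}\sum_{j\ge1}j^2e^{1-j}\lesssim\frac{\Lambda^3}{\sqrt{t_l}}.$$

Next, (E.5) and (C.3) show that $\|\mathsf P_{t_{l+1}}\Psi_l-\Psi_{l+1}\|_{\rho_l/2}\le4e^{-J}$. Since $\rho_0\ge2$ and each $\mathsf P_t$ is a contraction, telescoping gives $\|\mathsf P_{\bar t_r}\Psi-\Psi_r\|_1\le4re^{-J}$. Take $\bar t=\bar t_r$ and $\Psi_*=\Psi_r$. ∎

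### C.2. Handling the coverage error

The number of summands of $V_u$ with $\chi_i=Z_i=1$ is Poisson with mean $m(1-u/2)\sec\eta\ge\bar t$. Hence $V_u$ is, in law, the sum of the vector defining $\mathsf P_{\bar t}$ and an independent remainder $V_u'$. In (B.2), we may therefore replace $(\Psi,V_u)$ by $(\mathsf P_{\bar t}\Psi,V_u')$.

Split the resulting function $g$ according to $\mathsf P_{\bar t}\Psi=\Psi_*+(\mathsf P_{\bar t}\Psi-\Psi_*)$. The first part is bounded by $4$ in the strip of half-width $\rho_*$, and $\eta\rho_*\ge J$ by (3.4). By (E.2), it contributes at most $24e^{-J}$ to $|\int g\,d\nu-g'(0)|$.

The second part is bounded by $8e^{-J}\log n$ in the strip of half-width one. By Cauchy's estimate, it contributes at most $8(\omega+1)e^{-J}\log n$.

Finally, (3.4) gives $e^{-\eta^2n/2}\le e^{-J}$. The total error is therefore $O(ne^{-J}\log n)$, which proves (3.5).

### C.3. Handling the power function

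In (B.1), let $E$ be the set on which the first coordinate is at most the $k$th smallest of the others. Up to an error $e^{-J}$, the value $\pi(a)$ is the average over the pilot of $\mathbb E\Psi(V_0+(a,0,\dots,0))$. Each bound below is uniform over real shifts, and hence over $a$.

By (2.2), $V_0$ is centered. It is the sum of three independent centered compound Poisson vectors. Two of them have weight one and $\bar t$ and $m\sec\eta-\bar t$ expected jumps, respectively. The third collects the weights $z_j$.

*Step 1: the first vector.* By Proposition C.1, replacing it by its Gaussian counterpart costs $O(\Lambda^3/\sqrt n+e^{-J}\log n)$. The test function becomes $f=\mathsf G_{\bar t}\Psi$, which satisfies $\|f\|_{\rho_*}\le2$.

*Step 2: the other two vectors.* By (E.4) with $j=1$, replacing the second vector by its Gaussian counterpart costs $O(n/\rho_*^3)=O(\Lambda^3/\sqrt n)$.

For the third vector, note that $\sum_jz_j^2\nu\{z_j\}=\tan\eta$. A second-order Taylor bound on its generator shows that deleting it costs at most
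$$\tfrac12m\tan\eta\ \sup|\partial_\xi^2f|\lesssim\frac{n\eta}{\rho_*^2}\lesssim\Lambda^2\eta.$$

*Step 3: the covariance.* We now have independent Gaussian blocks with covariance $\beta(\Sigma+\Delta\Delta^\top)$, where $\beta=n\sec\eta/m\in[1,1+O(\eta)]$. Write them as $G+G'$, where $G=(G_0,\dots,G_B)$ and $G'$ is independent of $G$.

By Lemma E.3, the function $x\mapsto\mathbb E\Psi(x+G)$ is bounded by $2$ when $|\operatorname{Im}x|$ is at most a small multiple of $K/\Lambda$. Its second derivative in a direction $y$ is thus $O(\Lambda^2|y|^2/K^2)$. With $\epsilon$ uniform on $\{\pm1\}^{B+1}$, the generator for $G'$ is
$$\tfrac12(\beta-1)\,\mathbb E\,\partial^2_{\epsilon\otimes(X_1-\mu)}+\tfrac12\beta\,\mathbb E\,\partial^2_{\epsilon\otimes\Delta}.$$
Deleting $G'$ therefore costs $O(\Lambda^2\eta+\Lambda^2\|\Delta\|_\infty^2/K^2)$. By Lemma F.2 and (3.4),
$$\mathbb E\|\Delta\|_\infty^2\lesssim\frac{K^2\log(2p)}{\eta n}\lesssim K^2\eta.$$

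*Step 4: the noise.* Deleting the Gumbel variables changes the event only if $\max_v\langle v,G_0+a\rangle$ is within $2\delta\max_{b,v}|\gamma_{bv}|$ of $c^*$. By independence and Lemma F.3, this has probability
$$O\Big(\delta\log(2pB)\sqrt{\log(2p)/\lambda}\Big)=O(\Lambda\delta/K).$$

Since $\eta\gtrsim\Lambda/\sqrt n$ and $J\ge\log n$, summing these bounds proves (3.6). ∎

## Appendix D. Proof of Theorem 3.3

Differentiating the Gaussian likelihood twice gives $|\pi_n''|\le\mathbb E|G^2-1|\le1$. Hence
$$\Big|\pi_n'(0)-\frac{\pi_n(a)-\pi_n(0)}a\Big|\le\frac{|a|}2.$$
It follows that $|\pi_n'(0)|$ converges to a number $s>0$, the absolute slope of the limit at zero.

Put $x=4\sqrt n/s$, $\varepsilon=x^{-q}$ and $\theta=\varepsilon x/(1-\varepsilon)$. Let $Q$ be the mixture that gives weight $1-\varepsilon$ to $N(\theta,1)$ and weight $\varepsilon$ to the point $-x$. Then $Q$ has mean zero, and $Q\in\mathcal P_q$ for large $n$.

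The number $a=\sqrt n\,\theta$ satisfies $a\ge4n\varepsilon/s$, and it tends to zero because $q>2$. The $n$-fold products of $Q$ and $N(\theta,1)$ are within $n\varepsilon$ in total variation. Thus, for large $n$,
$$\big|\mathbb P_Q(0\in\hat{\mathcal C}_n)-\pi_n(0)\big|\ge|\pi_n(a)-\pi_n(0)|-n\varepsilon\ge\frac{sa}2-n\varepsilon\ge n\varepsilon.$$
Both $Q$ and $N(0,1)$ belong to $\mathcal P_q$ and have mean zero. Under at least one of them, the coverage error is at least $n\varepsilon/2=\frac12(s/4)^qn^{1-q/2}$. ∎

## Appendix E. Technical lemmas

**Lemma E.1.** *The measure (2.1) has mass $\omega$ and satisfies (2.2). If $g$ is odd, holomorphic and bounded by $H$ in the strip $|\operatorname{Im}z|<L$, then*
$$\Big|\int g\,d\nu-g'(0)\Big|\le\frac{H}{L^3\sinh(\eta L)}, \tag{E.1}$$
*and*
$$\Big|\int g\,d\nu-g'(0)\Big|\le3H\Big(1+\frac1{\eta L}\Big)e^{-\eta L}. \tag{E.2}$$

*Proof.* By slightly decreasing $L$ and passing to a limit, we may work on the closed strip. Consider
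$$w(z)=\frac{g(z)}{z^2(z^2-1)\cos(\eta z)}.$$
Its residue at $0$ is $-g'(0)$. Its residues at $1$ and $-1$ both equal $g(1)/(2\cos\eta)$.

The zeros of $\cos(\eta z)$ are the points $\pm z_j$, and $\sin(\eta z_j)=-1$. Since $g$ is odd, the residues at $z_j$ and $-z_j$ both equal $g(z_j)/\{\eta z_j^2(z_j^2-1)\}$. The sum of all residues is therefore $\int g\,d\nu-g'(0)$.

Integrate $w$ around rectangles with sides on $\operatorname{Im}z=\pm L$ and $\operatorname{Re}z=\pm l\pi/\eta$, where $l$ is an integer. On the vertical sides, $|\cos(\eta z)|\ge1$, so their contribution vanishes as $l\to\infty$. On the horizontal sides, $|\cos(\eta z)|\ge\sinh(\eta L)$ and $|z^2-1|\ge L^2$. Since $\int(x^2+L^2)^{-1}dx=\pi/L$, we obtain (E.1).

If $\eta L\ge1$, then $L\ge10$, and (E.1) implies (E.2). If $\eta L<1$, then (E.2) follows from the trivial bound $H(\omega+1/L)$.

Taking $g(z)=\sin(tz)$ with $|t|\le\eta$ and letting $L\to\infty$ in (E.1) gives $\int\sin(tz)\,d\nu=t$. Differentiating at $t=0$ gives $\int z\,d\nu=1$.

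Finally, $|z_j|$ runs once through the positive odd multiples of $\pi/(2\eta)$. The partial fraction expansion of the tangent, and the identity $\sum_{l\ge0}(2l+1)^{-2}=\pi^2/8$, give
$$\frac2\eta\sum_j\frac1{z_j^2-1}=\tan\eta,\qquad \frac2\eta\sum_j\frac1{z_j^2}=\eta.$$
The first identity yields the second moment of $\nu$, and the difference of the two yields its mass. ∎

**Lemma E.2.** *The function $\Psi$ in (B.1) extends holomorphically to the set*
$$\max_{b,v}|\langle v,\operatorname{Im}x_b\rangle|<\delta/\sqrt{B+1},$$
*and is bounded there by $2$.*

*Proof.* Put $W(x_b)=\sum_ve^{\langle v,x_b\rangle/\delta}$. For real $x_b$, the variable $\exp(-\max_v\{\langle v,x_b\rangle/\delta+\gamma_{bv}\})$ is exponential with rate $W(x_b)$. Hence there is a Borel set $E'\subset(0,\infty)^{B+1}$ such that
$$\Psi(x)=\int_{E'}\prod_{b=0}^BW(x_b)e^{-W(x_b)y_b}\,dy. \tag{E.3}$$
On the stated set, every summand of $W(x_b)$ has argument at most $\theta=(B+1)^{-1/2}$ in absolute value, and so does their sum. The integral thus converges locally uniformly, and
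$$|\Psi(x)|\le\prod_{b=0}^B\frac{|W(x_b)|}{\operatorname{Re}W(x_b)}\le(\cos\theta)^{-(B+1)}\le\Big(1-\frac1{2(B+1)}\Big)^{-(B+1)}\le2.\qquad∎$$

**Lemma E.3.** *Let $\mathcal V$ be a coordinate choice, let $\Gamma$ be standard Gaussian in $(\mathbb R^p)^{B+1}$, and let $\sigma>0$. For an absolute constant $c_0>0$, the entire function $x\mapsto\mathbb E\Psi(x+\sigma\Gamma)$ is bounded by $2$ on the set*
$$|\operatorname{Im}x|\le\frac{c_0\,\sigma}{(B+1)\log^{3/2}(2p)}.$$

*Proof.* Condition on the Gumbel variables and rescale so that $\sigma=1$. In a single block with argument $x\in\mathbb R^p$, the maximum has distribution function
$$\prod_{j=1}^p\big\{\Phi(t-a_j-x_j)-\Phi(a_j'-t-x_j)\big\}\qquad\text{for }t\ge t_*=\max_j\frac{a_j+a_j'}2.$$
Here $a_j$ and $a'_j$ are the offsets of $e_j$ and $-e_j$, with $a_j'=-\infty$ in the one-sided case. The product vanishes at $t_*$, so the density $f(t;x)$ is its derivative on $(t_*,\infty)$. This formula extends to complex $x$.

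Let $\theta_0=1/(2+2\sqrt{2\log p})$. For real $y$ and $|\theta|\le\theta_0$,
$$|\Phi(y+\mathrm i\theta)-\Phi(y)|\le2\theta_0\phi(y)\le1-\Phi(y)+1/p.$$
When $y\le\sqrt{2\log p}$, the second inequality follows from $1-\Phi(y)\ge\phi(y)/(1+y_+)$. Otherwise it follows from $\phi(y)\le1/p$. By symmetry, we also have $2\theta_0\phi(y)\le\Phi(y)+1/p$.

For $\|\operatorname{Im}x\|_\infty\le\theta_0$, each factor of the product therefore has modulus at most $1+2/p$. Since $\int|\phi(y+\mathrm i\theta)|\,dy=e^{\theta^2/2}$, the product rule gives
$$\int|f(t;x)|\,dt\le2pe^{1/8}(1+2/p)^p\le20p.$$

The blocks are independent. Hence the function in the lemma is bounded by $(20p)^{B+1}$ for $|\operatorname{Im}x|\le\theta_0$, and by $1$ for real $x$. The three-lines theorem, applied along each complex line with real base point and direction, bounds it by $(20p)^{(B+1)s}$ for $|\operatorname{Im}x|\le s\theta_0$. Take $s=\log2/\{(B+1)\log(20p)\}$. ∎

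**Lemma E.4.** *In the notation of Appendix C, for $t,\rho>0$ and $j\ge1$,*
$$\frac{t^j}{j!}\|\mathsf D^jf\|_{\rho/2}\le\Big(\frac{22\,tj^2}{\rho^3}\Big)^j\|f\|_\rho, \tag{E.4}$$
*and*
$$\|\mathsf P_tf-\mathsf E_t\mathsf G_tf\|_{\rho/2}\le\Big(\frac{22\,tJ^2}{\rho^3}\Big)^J\|f\|_\rho. \tag{E.5}$$

*Proof.* The function $\mathsf Df$ is the expected third-order Taylor remainder of $f$ in the real direction $\xi$. Cauchy's estimate thus gives $\|\mathsf Df\|_{\rho-s}\le s^{-3}\|f\|_\rho$ for $0<s<\rho$. Applying this $j$ times with $s=\rho/(2j)$, and using $j!\ge(j/e)^j$ and $8e\le22$, proves (E.4).

The map $u\mapsto\mathsf P_{ut}\mathsf G_{(1-u)t}f$ on $[0,1]$ has $j$th derivative $t^j\mathsf P_{ut}\mathsf G_{(1-u)t}\mathsf D^jf$. Taylor's formula at $u=0$ and the contraction property bound the left side of (E.5) by $(t^J/J!)\|\mathsf D^Jf\|_{\rho/2}$. Now apply (E.4). ∎

## Appendix F. Background results

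**Lemma F.1** (Poisson perturbation formula; Last and Penrose, 2017, Chapter 19). *Let $\Pi_u$, $u\in[0,1]$, be Poisson processes with finite intensity measures $\Upsilon_0+u\Upsilon_1$, where $\Upsilon_1$ is a finite signed measure. If $f$ is bounded and measurable, then*
$$\frac d{du}\mathbb Ef(\Pi_u)=\int\mathbb E\big[f(\Pi_u\cup\{x\})-f(\Pi_u)\big]\,\Upsilon_1(dx),$$
*where points are counted with multiplicity.*

**Lemma F.2** (Nemirovski's inequality; Dümbgen et al., 2010). *If $U_1,\dots,U_n$ are independent centered vectors in $\mathbb R^p$, then*
$$\mathbb E\Big\|\sum_iU_i\Big\|_\infty^2\lesssim\log(2p)\sum_i\mathbb E\|U_i\|_\infty^2.$$

**Lemma F.3** (Nazarov's inequality; Chernozhukov, Chetverikov and Kato, 2017). *If $G$ is a Gaussian vector in $\mathbb R^p$, with any mean and with coordinate variances at least $\lambda$, then for all $s>0$,*
$$\sup_t\,\mathbb P\big(|\max_jG_j-t|\le s\big)\lesssim s\sqrt{\log(2p)/\lambda}.$$

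**Lemma F.4** (Stahl, 2013). *For Hermitian matrices $x$ and $y$, there is a finite positive measure $\varpi$ on $[\lambda_{\min}(y),\lambda_{\max}(y)]$ such that*
$$\operatorname{tr}e^{x+zy}=\int e^{zs}\,\varpi(ds)\qquad\text{for all }z\in\mathbb C.$$
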